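\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\GW}{{\mathcal{GW}}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ev}{{\rm ev}}
\newenvironment{st}[1]{\par\medskip\noindent{\bf #1.}\quad\itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\quad}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Gromov-Witten invariants of noncompact symplectic\\ manifolds without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define Gromov-Witten invariants, with one compactly supported insertion, for every symplectic manifold carrying a tame almost complex structure for which no curve of finite area escapes to infinity. They depend only on the symplectic form, are locally constant in it for the compact-open topology, and are natural under open embeddings. For geometrically bounded forms this removes every uniformity assumption from Lu's deformation theorem. A sharp area estimate shows that our hypothesis holds whenever the relative Hofer-Zehnder capacities are infinite. It leads to a manifold covered by the theory which has no intermittently bounded structure. We also show that invariance fails if only curves without boundary are forbidden to escape, or if a deformation leaves the class at a single parameter value.
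\end{abstract}

\tableofcontents

\section{Introduction and main results}

In [Lu1] Lu constructed Gromov-Witten invariants of noncompact {\it geometrically bounded} symplectic manifolds. These are the manifolds $(M,\omega)$ with an almost complex structure $J$ and a complete metric $\mu$, of curvature bounded above and injectivity radius bounded below, such that
\[
\omega(v,Jv)\ge\alpha_0|v|_\mu^2,\qquad |\omega(v,w)|\le\beta_0|v|_\mu|w|_\mu \tag{1.1}
\]
for some positive constants $\alpha_0,\beta_0$. His main theorem [Lu1, Theorem 1.1] gives three kinds of invariance: under change of $J$ with $\mu$ fixed, under deformations along which all these bounds are uniform, and under symplectomorphisms in the identity component for the strong topology.

Groman removed the dependence on $\mu$ [Gro1, Theorem 4.14 of the arXiv version]. He did so by passing to the larger class of {\it intermittently bounded} structures, whose geometry is controlled only near a sequence of hypersurfaces. More recently he introduced {\it normalized completeness}, which replaces curvature by an isoperimetric scale, and proved that the structures with this property form a path connected space [Gro2]. All of these are conditions on a Riemannian metric. We show here that neither a metric nor any uniformity in the deformation is needed.

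Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$ without boundary, and let $\cJ(M,\omega)$ be the space of $\omega$-tame almost complex structures. A {\it $J$-curve} is a $J$-holomorphic map $u:S\to M$ that is nonconstant on every component of $S$. The Riemann surface $S$ may be disconnected and may have boundary. The area of $u$ is $\int_Su^*\omega$. Its genus is the supremum, over compact subsurfaces of $S$, of the sum of the genera of their components. We call $u$ {\it escaping} if
\begin{center}
$u$ is proper, $\partial S$ is compact, the area and the genus are finite,\\
and $u(S)$ is connected and noncompact.
\end{center}
A structure $J\in\cJ(M,\omega)$ is {\it confining} if it has no escaping curve. It is {\it weakly confining} if it has no escaping curve with $\partial S=\emptyset$. We call $\omega$, or $(M,\omega)$, {\it confining} if some $J\in\cJ(M,\omega)$ is.

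Geometrically bounded manifolds are confining (Lemma 2.1). The notion is a variant of Groman's {\it $J$-completeness}: we allow reducible curves, bound the genus, and do not ask for a complete metric. In [Gro2] $J$-completeness is shown to follow from normalized completeness, and is set aside as too weak to control the space of structures. It turns out to be enough for Gromov-Witten theory.

Cohomology is taken with rational coefficients. Let $A\in H_2(M,\Z)$, $g\ge0$, $m\ge1$ with $2g+m\ge3$, and $\kappa\in H_*(\Mbar_{g,m},\Q)$. Let $\alpha_1,\dots,\alpha_m\in H^*(M)\cup H^*_c(M)$, with at least one of them, say $\alpha_1$, in $H^*_c(M)$. For every weakly confining $J$ there is a virtual count $\GW^J_{A,g,m}(\kappa;\alpha_1,\dots,\alpha_m)$ of stable $J$-maps; see (3.1).

\begin{st}{Theorem 1.1}
For every confining symplectic manifold $(M,\omega)$ there are rational numbers $\GW^\omega_{A,g,m}(\kappa;\alpha_1,\dots,\alpha_m)$ with the following properties.
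\begin{itemize}
\item[(i)] They are multilinear and supersymmetric in the $\alpha_i$, permutations acting on $\kappa$ as well. If $(M,\omega)$ is geometrically bounded, they are the invariants of [Lu1].
\item[(ii)] $\GW^\omega=\GW^J$ for every weakly confining $J\in\cJ(M,\omega)$.
\item[(iii)] Each of them is a locally constant function on the set of confining symplectic forms on $M$, for the topology of uniform convergence on compact sets. In particular it is constant along every continuous path of confining forms.
\item[(iv)] Let $\iota:(M,\omega)\to(M',\omega')$ be a symplectic embedding between confining manifolds of the same dimension. For $B\in H_2(M',\Z)$ and $\beta_i\in H^*(M')$,
\[
\GW^{\omega'}_{B,g,m}(\kappa;\iota_!\alpha_1,\beta_2,\dots,\beta_m)
=\sum_{\iota_*A=B}\GW^{\omega}_{A,g,m}(\kappa;\alpha_1,\iota^*\beta_2,\dots,\iota^*\beta_m). \tag{1.2}
\]
Here $\iota_!$ is extension by zero, and only finitely many terms are nonzero. In particular the invariants are natural under all symplectomorphisms.
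\end{itemize}
\end{st}

To our knowledge (iii) is new even when all the forms are geometrically bounded. It strengthens a consequence drawn in [Lu1]: {\it if an invariant with $A\ne0$ is nonzero, then $\omega$ is not joined to an exact form by any path of confining forms, and it is not a $C^0_{\rm loc}$-limit of exact confining forms.} The idea of comparing two structures by using one on a large compact set and the other further out is Groman's [Gro1]. Part (iv) is an analogue of the locality theorem of Groman and Varolgunes for relative symplectic cohomology [GV].

Our second result produces confining structures from Hamiltonian dynamics. If $s$ is a regular value of a function $H$ and $H^{-1}(s)$ is compact, let $T_H(s)\in(0,\infty]$ be the least period of a closed Hamiltonian orbit on $H^{-1}(s)$. For a compact set $K\subset M$ put
\[
c(K)=\sup_H\int_0^1T_H(s)\,ds ,
\]
where $H:M\to[0,1]$ runs over the smooth functions that vanish on $K$ and equal $1$ outside a compact set. Rescaling a Hamiltonian without fast periodic orbits shows that $c(K)$ is at least the Hofer-Zehnder capacity of $M$ relative to $K$ [GG].

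\begin{st}{Theorem 1.2}
{\rm(i)} Let $H:M\to\R$ be smooth and proper over $(a,b)$, and let $E<\int_a^bT_H(s)\,ds$. Any tame or compatible structure can be changed on a compact subset of $H^{-1}(a,b)$, remaining tame or compatible, so that the following holds. Every proper curve without boundary in $H^{-1}(a,b)$ on which $H$ takes all values in $(a,b)$ has area greater than $E$.

{\rm(ii)} If $c(K)=\infty$ for every compact $K$, then $(M,\omega)$ is confining.
\end{st}

The bound in (i) is sharp: on a surface with connected levels, $H^{-1}(a,b)$ is itself a curve of area $\int_a^bT_H$. No contact or stability condition is imposed on the levels. We stretch the neck along a continuum of levels, an idea of Fish and Hofer [FH2], but we need no compactness theorem for the stretched curves.

The class of manifolds in Theorem 1.1 is not reached by curvature bounds, even intermittent ones.

\begin{st}{Theorem 1.3}
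There is a confining symplectic $8$-manifold, with a nonzero invariant in a class $A\neq0$, which is not geometrically bounded and has no intermittently bounded compatible almost complex structure.
\end{st}

Intermittent boundedness is recalled in \S5.1 and is taken with two-sided curvature bounds. The proof uses the lower bound, and it does not decide whether this manifold is normalized complete.

One would like to go further. The counts $\GW^J$ exist as soon as $J$ is weakly confining, so one may hope that they are canonical in this generality. One may also hope that a deformation is allowed to leave the class briefly. Both hopes are false. Moreover, for a large class of manifolds our hypothesis is exactly what keeps curves from escaping when $J$ is changed on a compact set.

\begin{st}{Theorem 1.4}
{\rm(i)} There is a symplectic $4$-manifold with weakly confining integrable structures $J_0,J_1$ such that the least area of a class $A\ne0$ with a nonzero count is different for $J_0$ and $J_1$. Thus $\GW^{J_0}\ne\GW^{J_1}$, and no symplectomorphism identifies them.

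{\rm(ii)} There is a smooth path $(\omega_t)_{t\in[-1,1]}$ of cohomologous symplectic forms on $S^2\times\R^4$, geometrically bounded for all $t\ne0$, along which one of the invariants equals $1$ for $t>0$ and $0$ for $t<0$.

{\rm(iii)} Suppose that $\dim M\ge6$, that $H_1(M,\Z)=0$ and that $\omega$ is not exact. Then $J\in\cJ(M,\omega)$ is confining if and only if every tame structure equal to $J$ outside a compact set is weakly confining.
\end{st}

Section 2 studies curves near infinity and proves Theorem 1.2. Section 3 states what we use about virtual moduli cycles, and Theorem 1.1 is proved in Section 4. Sections 5 and 6 contain the proofs of Theorems 1.3 and 1.4.

\section{Pseudo-holomorphic curves near infinity}

Fix a smooth proper function $\rho:M\to[0,\infty)$ and put $M_r=\{\rho\le r\}$. Tame structures, and compatible ones, are sections of a bundle with contractible fibres. So structures given near disjoint closed sets extend to $M$. Also, two structures that agree outside a compact set are joined by a smooth path that is constant outside that set.

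\subsection{Escaping curves}

If $u:S\to M$ is proper, only finitely many components of $S$ meet the preimage of a given compact set. Hence the connected components of $u(S)$ are closed and path connected and form a locally finite family. Each is the image of a union of components of $S$.

\begin{st}{Lemma 2.1}
{\rm(i)} If $J$ is confining and $J'\in\cJ(M,\omega)$ equals $J$ outside a compact set, then $J'$ is confining.

{\rm(ii)} If $(M,\omega,J,\mu)$ is geometrically bounded, then $J$ is confining.
\end{st}

\begin{pf}
(i) Let $u:S\to M$ be an escaping $J'$-curve. Choose a regular value $r$ of $\rho\circ u$ so large that $\{\rho<r\}$ contains the compact set, $u(\partial S)$ and a point of $u(S)$. The restriction of $u$ to $u^{-1}\{\rho\ge r\}$ is a proper $J$-curve with compact boundary. Every component of its image meets $\{\rho=r\}$, because $u(S)$ is path connected. So there are finitely many components, and one is noncompact. This gives an escaping $J$-curve.

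(ii) By the monotonicity inequality [Si, Proposition 4.3.1] there are $r_0,c>0$ with the following property. A proper curve through the centre of a $\mu$-ball of radius $r_0$ that misses $u(\partial S)$ has area at least $c$ in that ball. The image of an escaping curve is unbounded, so it would contain the centres of infinitely many disjoint balls of this kind.
\end{pf}

\subsection{Confinement in compact sets}

We use the exhaustive compactness theorem of Fish and Hofer, which is based on [F], in the following form.

\begin{st}{Theorem 2.2 {\rm([FH1, Theorem 1])}}
Let $W$ be an almost Hermitian manifold, exhausted by open sets $W_k$ whose closures are compact manifolds with boundary contained in $W_{k+1}$. Let $u_k:S_k\to W_k$ be proper curves without boundary, of area at most $E$ and genus at most $g$. After passing to a subsequence, there is a proper curve $u:S\to W$ without boundary, of area at most $E$ and genus at most $g$, whose image contains every limit point in $W$ of the sets $u_k(S_k)$.
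\end{st}

We have discarded the constant components of the Gromov limit; by monotonicity this does not change its image. For a tame $J$ we use the metric $\frac12(\omega(v,Jw)+\omega(w,Jv))$, whose area on $J$-curves is the symplectic area.

Say that a curve {\it crosses} $(r,R)$ if $\rho$ takes all values in $(r,R)$ on one connected component of its image.

\begin{st}{Lemma 2.3}
Let $r,E,g\ge0$.

{\rm(i)} If $J$ is weakly confining, there is $R>r$ such that no proper $J$-curve without boundary in $\{\rho<R\}$, of area at most $E$ and genus at most $g$, crosses $(r,R)$.

{\rm(ii)} If $J$ is confining, the same holds for curves in $\{r<\rho<R\}$.
\end{st}

\begin{pf}
Put $W=M$ in case (i) and $W=\{\rho>r\}$ in case (ii). Suppose there are such curves $u_k$ crossing $(r,R_k)$, with $R_k\to\infty$. Restrict them to a suitable exhaustion of $W$, and let $u:S\to W$ be a limit given by Theorem 2.2. Fix a regular value $r'>r$ of $\rho\circ u$.

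For every $R'>r'$ and all large $k$, the image of $u_k$ contains a path in $\{r'\le\rho\le R'\}$ joining the levels $r'$ and $R'$. A Hausdorff limit of these paths is a connected subset of $u(S)\cap\{\rho\ge r'\}$ meeting both levels.

The restriction of $u$ to $u^{-1}\{\rho\ge r'\}$ is proper as a map to $M$ and has compact boundary. Only finitely many components of its image meet $\{\rho=r'\}$. Since $R'$ was arbitrary, one of them is noncompact. This is an escaping curve, which settles (ii). In case (i), the component of $u(S)$ containing it is the image of an escaping curve without boundary.
\end{pf}

The next statement is the form in which we apply this. It assumes nothing about $J'$ outside $M_R$.

\begin{st}{Corollary 2.4}
Let $R$ be as in Lemma 2.3(i). Let $M'$ be a manifold containing $M$ as an open subset, and let $J'$ be an almost complex structure on $M'$ equal to $J$ on $M_R$. Let $u$ be a stable $J'$-map of genus $g$ that meets $M_r$ and whose part in $\{\rho<R\}$ has $\omega$-area at most $E$. Then the image of $u$ lies in $\{\rho<R\}$.

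If $R$ is as in Lemma 2.3(ii), it suffices that $J'=J$ on $M_R\setminus M_r$ and that the part of $u$ in $\{r<\rho<R\}$ has area at most $E$.
\end{st}

\begin{pf}
Otherwise the image contains a path that starts in $M_r$ and leaves $\{\rho<R\}$. Since $M_R$ is compact, it first leaves through $\{\rho=R\}$. Normalize the domain of $u$, discard the constant components, and restrict to the preimage of $\{\rho<R\}$, respectively of $\{r<\rho<R\}$. The result is a proper $J$-curve of genus at most $g$ and area at most $E$ that crosses $(r,R)$.
\end{pf}

\subsection{Hamiltonian barriers}

We now prove Theorem 1.2. Define $X=X_H$ by $\omega(\cdot,X)=dH$. Let $I$ be a compact interval of regular values with $P=H^{-1}(I)$ compact. Let $T>0$ be a real number with $T_H(s)>T$ for all $s\in I$.

Near $P$ choose a vector field $V$ with $dH(V)=1$, and put
\[
\lambda=\omega(V,\cdot),\qquad \xi=\ker dH\cap\ker\lambda .
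\]
Then $\lambda(X)=1$, and $\xi$ is the symplectic complement of the span of $V$ and $X$. Fix a compatible complex structure on $\xi$, with associated norm $|\cdot|$. For $\delta>0$ extend it to a compatible structure $J_\delta$ by
\[
J_\delta V=\delta^{-1}X,\qquad J_\delta X=-\delta V .
\]
Note that $dH\circ J_\delta=-\delta\lambda$. A loop $\gamma:\R/\tau\Z\to P$ will be called {\it normalized} if $dH(\dot\gamma)=0$ and $\lambda(\dot\gamma)=1$. Equivalently, $\dot\gamma=X+\eta$ with $\eta\in\xi$.

\begin{st}{Lemma 2.5}
There is $c>0$ such that every normalized loop of period $\tau\le T$ satisfies $\int_0^\tau|\eta|^2dt\ge c$.
\end{st}

\begin{pf}
Suppose there are normalized loops $\gamma_k$ with $\tau_k\le T$ and $\epsilon_k=\int|\eta_k|^2dt\to0$. We may assume that $\tau_k\to\tau$. Since $\int|\eta_k|\,dt\le\sqrt{\tau_k\epsilon_k}\to0$, in the case $\tau>0$ a subsequence converges uniformly to a closed orbit in $P$ of period $\tau\le T$. This contradicts the choice of $T$.

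Let $\tau=0$. In the metric of $J_1$ the length of $\gamma_k$ is $\ell_k\le\tau_k+\sqrt{\tau_k\epsilon_k}\to0$. In a coordinate chart, a $1$-form with constant coefficients has zero integral over a loop. Subtracting such a form from $\lambda$ gives $|\int_{\gamma_k}\lambda|\le C\ell_k^2$, with $C$ independent of $k$. Therefore
\[
\tau_k=\int_{\gamma_k}\lambda\le2C(\tau_k^2+\tau_k\epsilon_k).
\]
Dividing by $\tau_k$ gives $1\le2C(\tau_k+\epsilon_k)$, which is false for large $k$.
\end{pf}

\begin{st}{Lemma 2.6}
Let $\delta\le c/T$. Let $u$ be a proper $J_\delta$-curve without boundary in a neighbourhood of $P$, on which $H$ takes all values in $I$. Then the part of $u$ in $P$ has area at least $T|I|$.
\end{st}

\begin{pf}
Put $h=H\circ u$. For a regular value $s\in I$ of $h$, the set $h^{-1}(s)$ is a nonempty finite union of circles. The form $u^*\lambda=-\delta^{-1}dh\circ j$ does not vanish along them, so their images can be parametrized as normalized loops $\gamma$.

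At any point with $dh\neq0$, evaluate $2$-forms on the pair $(\dot\gamma,J_\delta\dot\gamma)$, where $\dot\gamma=X+\eta$ is the normalized tangent to the level curve. The form $\omega$ gives $\delta+|\eta|^2$, and $dH\wedge\lambda$ gives $\delta$. Hence
\[
u^*\omega=(1+\delta^{-1}|\eta|^2)\,dh\wedge u^*\lambda\quad\mbox{on }\{dh\ne0\}.
\]
By Sard's theorem and Fubini's theorem,
\[
\int_{h^{-1}(I)}u^*\omega\ \ge\ \int_I\ \sum_{\gamma\subset h^{-1}(s)}\int_\gamma(1+\delta^{-1}|\eta|^2)\,dt\ ds .
\]
Each loop contributes at least $T$ to the inner sum. Indeed, either its period exceeds $T$, or $\delta^{-1}\int|\eta|^2dt\ge T$ by Lemma 2.5.
\end{pf}

\begin{pf}[Proof of Theorem 1.2]
(i) The regular values of $H$ in $(a,b)$ form an open set of full measure. On this set $T_H$ is positive and lower semicontinuous, because closed orbits of bounded period on levels converging to a regular level subconverge to a closed orbit. So there are finitely many disjoint compact intervals $I_j$ of regular values, and real numbers $T_j>0$ with $T_H>T_j$ on $I_j$, such that $\sum T_j|I_j|>E$. Near each $H^{-1}(I_j)$ replace the given structure by that of Lemma 2.6.

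(ii) Choose inductively an exhaustion by compact sets $K_j$ and functions $H_j:M\to[0,1]$ such that $H_j=0$ on $K_j$, $H_j=1$ outside the interior of $K_{j+1}$, and $\int_0^1T_{H_j}>1$. The sets $H_j^{-1}(0,1)$ are disjoint and form a locally finite family. Apply (i) in each of them with $E=1$. For all large $j$, an escaping curve would meet $K_j$, have its boundary in $K_j$, and leave $K_{j+1}$. It would then have area greater than $1$ in each of infinitely many disjoint sets.
\end{pf}

\section{Virtual moduli cycles}

Let $J\in\cJ(M,\omega)$. The space $\Mbar=\Mbar_{g,m}(M,J,A)$ of stable maps is locally compact and Hausdorff, of virtual dimension $d=2c_1(A)+2(3-n)(g-1)+2m$. It carries evaluation maps $\ev_i:\Mbar\to M$ and the stabilization map $\Pi:\Mbar\to\Mbar_{g,m}$. We use its virtual moduli cycle as a linear functional
\[
\int^{\rm vir}:\check H_c^d(\Mbar,\Q)\to\Q ,
\]
taken to be zero in other degrees, with the following standard properties.
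\begin{itemize}
\item[(V1)] {\it Locality.} It depends only on $(M,J)$ and is invariant under permutations of the marked points. If $U\subset M$ is open, the stable maps with image in $U$ form the open subset $\coprod_{A'\mapsto A}\Mbar_{g,m}(U,J,A')$ of $\Mbar$, and the functionals are compatible with extension by zero.
\item[(V2)] {\it Cobordism.} Let $(J_t)_{t\in[0,1]}$ be a smooth path in $\cJ(M,\omega)$. The restrictions to $t=0$ and $t=1$ of a compactly supported class on $\bigcup_t\{t\}\times\Mbar_{g,m}(M,J_t,A)$ have the same integral.
\item[(V3)] {\it Normalization.} If all maps in $\Mbar$ are regular and have no automorphisms, it is integration over the oriented manifold $\Mbar$.
\end{itemize}

We take these properties from the literature, and use nothing else about virtual techniques. For noncompact targets they are what the construction of [Lu1] provides. There a virtual chain is built from finitely many charts that cover a given compact subset of $\Mbar$ and involve $J$ only near the images of the corresponding curves (\S\S2.4, 3 and 5.1 of [Lu1]). The integral (4.14) of that paper is shown to be independent of the charts and perturbations (\S\S4.2--4.4) and invariant under cobordism (\S\S4.5--4.6). Bounded geometry enters only through the diameter bound [Lu1, Proposition 2.8], which supplies the compact subsets. For us they are supplied by Corollary 2.4. The constructions of [FO] and [P] are local in the same way and could be used instead.

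Now let $J$ be weakly confining. By Corollary 2.4, the maps in $\Mbar$ that meet a given compact set all lie in a larger compact set. By Gromov's compactness theorem each $\ev_i$ is therefore proper, and we may define
\[
\GW^J_{A,g,m}(\kappa;\alpha_1,\dots,\alpha_m)
=\int^{\rm vir}\Pi^*PD(\kappa)\cup\ev_1^*\alpha_1\cup\dots\cup\ev_m^*\alpha_m . \tag{3.1}
\]
This number is multilinear and supersymmetric. For geometrically bounded $J$ it is Lu's invariant.

Say that a class is {\it supported in} a closed set $Z$ if it comes from $H^*(M,M\setminus Z)$. Suppose that $\alpha_i$ is supported in $Z_i$, with $Z_1$ compact. Then the integrand in (3.1) is supported in the compact set
\[
\mathcal Z=\{u\in\Mbar\mid \ev_i(u)\in Z_i\mbox{ for all }i\}.
\]
So the count vanishes if $\mathcal Z$ is empty. Moreover, by (V1) and excision, {\it it can be computed in any open set $U\subset M$ that contains $Z_1$ and the images of all maps in $\mathcal Z$.}

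We record one standard computation.

\begin{st}{Lemma 3.1}
Let $n\geq2$ and let $J$ be weakly confining. Suppose that $\Sigma\subset M$ has a neighbourhood biholomorphic to a neighbourhood of the zero section of $\mathcal O(-1)\to\C P^{n-1}$, with $\Sigma$ corresponding to the zero section. Let $A$ be the class of a line in $\Sigma$, and let $e\in H^2_c(M)$ be dual to $\Sigma$. Then $\GW^J_{A,0,3}([pt];e^{n-1},e^{n-1},e)=-1$.
\end{st}

\begin{pf}
Since $A\cdot\Sigma=-1$, positivity of intersections forces a nonconstant component of any stable map in class $A$ to lie in $\Sigma$. This component has area at least $\omega(A)$, so it is a line and there is no other nonconstant component. Thus $\Mbar=\Mbar_{0,3}(\C P^{n-1},1)$. These maps have no automorphisms, and they are regular because $H^1(\C P^1,\mathcal O(-1))=0$. The class $e$ restricts to minus the hyperplane class, and there is one line through two points. By (V3) the count is $(-1)^{2n-1}$.
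\end{pf}

\section{Gromov-Witten invariants}

We prove Theorem 1.1 in three steps and then give an application. Throughout, $r$ is chosen so large that $\alpha_1$ is supported in $M_r$.

\subsection{Changing $J$ on a compact set}

\begin{st}{Proposition 4.1}
If $J_0$ is confining and $J_1\in\cJ(M,\omega)$ equals $J_0$ outside a compact set, then $\GW^{J_0}=\GW^{J_1}$.
\end{st}

\begin{pf}
Enlarge $r$ so that $J_0$ and $J_1$ are joined by a smooth path $J_t$ of tame structures equal to $J_0$ outside $M_r$. Take $R$ from Lemma 2.3(ii) for $J_0$, $r$, $g$ and $E=|\omega(A)|$. By the second part of Corollary 2.4, every stable $J_t$-map of genus $g$ and class $A$ that meets $M_r$ lies in $M_R$, for every $t$. So the preimage of $M_r$ under $\ev_1$ is compact in the parametrized moduli space. Now apply (V2).
\end{pf}

\subsection{Independence of $J$ and open embeddings}

\begin{st}{Proposition 4.2}
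Let $\iota:(M,\omega)\to(M',\omega')$ be a symplectic embedding between manifolds of the same dimension. Let $J$ be weakly confining on $M$ and let $J'$ be confining on $M'$. Then (1.2) holds with $\GW^{J'}$ on the left and $\GW^J$ on the right.
\end{st}

\begin{pf}
Identify $M$ with $\iota(M)$. Take $R$ from Lemma 2.3(i) for $J$, $r$, $g$ and $E=|\omega'(B)|$. Choose $J''\in\cJ(M',\omega')$ equal to $J$ on $M_R$ and equal to $J'$ outside a compact set. By Lemma 2.1 and Proposition 4.1, $J''$ is confining and $\GW^{J''}=\GW^{J'}$.

Put $U=\{\rho<R\}$. By Corollary 2.4, $U$ contains every stable $J''$-map of genus $g$ and class $B$ that meets $M_r$. It also contains every stable $J$-map in $M$ of genus $g$ that meets $M_r$ and whose class $A$ satisfies $\iota_*A=B$. By Gromov compactness these maps represent finitely many classes. Since $J''=J$ on $U$, both sides of (1.2) are computed in $U$ by the same integral.
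\end{pf}

Take $\iota={\rm id}$. If $M$ has one confining structure $J'$, we find that $\GW^J=\GW^{J'}$ for all weakly confining $J$. We define $\GW^\omega$ to be this common value. This proves parts (i), (ii) and (iv) of Theorem 1.1.

\subsection{Dependence on the symplectic form}

We prove Theorem 1.1(iii). Let $J$ be confining for $\omega$. Take $R$ from Lemma 2.3(i) for $J$, $r$, $g$ and
\[
E=2|\omega(A)|+2 .
\]
Let $\mathcal U$ be the set of symplectic forms $\omega'$ on $M$ such that
\[
\omega'(v,Jv)\ge\tfrac12\,\omega(v,Jv)\ \mbox{ for all }v\in TM|_{M_R},\qquad \omega'(A)\le|\omega(A)|+1 . \tag{4.1}
\]
These conditions involve $\omega'$ only on $M_R$ and on a fixed cycle representing $A$. So $\mathcal U$ is a neighbourhood of $\omega$ for uniform convergence on compact sets.

Let $\omega'\in\mathcal U$ be confining. By (4.1), $\omega'$ tames $J$ near $M_R$. Choose $J'\in\cJ(M,\omega')$ equal to $J$ on $M_R$ and equal, outside a compact set, to a confining structure for $\omega'$. By Lemma 2.1, $J'$ is confining for $\omega'$. Hence $\GW^{\omega'}=\GW^{J'}$.

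Let $u$ be a stable $J'$-map of genus $g$ and class $A$ that meets $M_r$. By (4.1), the $\omega$-area of its part in $U=\{\rho<R\}$ is at most $2\omega'(A)\le E$. By Corollary 2.4, $u$ lies in $U$. The same is true of the stable $J$-maps of genus $g$ and class $A$ that meet $M_r$. Since $J'=J$ on $U$, (V1) gives
\[
\GW^{\omega'}_{A,g,m}(\kappa;\alpha_1,\dots,\alpha_m)=\GW^{\omega}_{A,g,m}(\kappa;\alpha_1,\dots,\alpha_m).
\]
This completes the proof of Theorem 1.1. The consequence stated after it follows, since an exact form admits no nonconstant closed curves.\hfill$\Box$

\subsection{An application to periodic orbits}

For closed manifolds, bounds of the following kind are due to Hofer and Viterbo [HV], Liu and Tian [LT] and Lu [Lu2].

\begin{st}{Corollary 4.3}
Let $(M,\omega)$ be confining and let $H$ be proper over $(a,b)$. Let $\alpha_1$ be supported in a compact subset of $\{H\le a\}$, and let $\alpha_2$ be supported in $\{H\ge b\}$. If $\GW^\omega_{A,g,m}(\kappa;\alpha_1,\alpha_2,\dots,\alpha_m)\ne0$, then $\int_a^bT_H(s)\,ds\le\omega(A)$.
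\end{st}

\begin{pf}
Otherwise apply Theorem 1.2(i), with $E=\omega(A)$, to a confining structure. The new structure is still confining. It has no stable map in class $A$ that meets both $\{H\le a\}$ and $\{H\ge b\}$, so the count is zero.
\end{pf}

\section{A confining manifold with no intermittently bounded structure}

The example combines an irrational rotation with a hyperbolic automorphism. The rotation destroys all closed characteristics, as in Zehnder's tori [Z]. The automorphism forces an exponential growth that curvature bounds cannot accommodate.

\subsection{Metrics with a controlled scale}

Let $J$ be compatible and put $g_J=\omega(\cdot,J\cdot)$. Following [Gro1] (see also [AGV, Appendix C]), $J$ is {\it intermittently bounded} if there are a complete metric $\mu$, an exhaustion by compact sets $K_i$, and positive numbers $a_i,C_i$ such that:
\begin{itemize}
\item[(a)] $d_\mu(K_i,\partial K_{i+1})>1/a_i+1/a_{i+1}$;
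\item[(b)] on the $1/a_i$-neighbourhood of $\partial K_i$ we have ${\rm inj}_\mu\ge1/a_i$ and $|{\rm sec}_\mu|\le a_i^2$, and the norms of $\mu$ and $g_J$ differ by a factor of at most $C_i$;
\item[(c)] $\sum_i(C_ia_i)^{-2}=\infty$.
\end{itemize}
After doubling the $a_i$ and discarding finitely many $K_i$, these conditions involve only the complement of any given compact set. So the existence of such a $J$ is unaffected by a symplectic blow-up.

For a complete metric $\mu$ on a manifold that is not simply connected, put
\[
r_\mu(x)=\sup\{r>0\mid {\rm inj}_\mu\ge r\mbox{ and }|{\rm sec}_\mu|\le r^{-2}\mbox{ on }B(x,r)\}.
\]
This function is positive, finite and $1$-Lipschitz. The {\it scaled length} of a path $\gamma$ is $\int|\dot\gamma|_\mu/r_\mu(\gamma)\,dt$.

\begin{st}{Lemma 5.1}
Suppose that $J$ is intermittently bounded, with auxiliary metric $\mu$. For every compact $K$ there are arbitrarily large numbers $D$ and compactly supported functions $H$ with $H=-D$ on $K$ and $|X_H|_\mu\le r_\mu$ everywhere.
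\end{st}

\begin{pf}
Smoothing a function of the distance to $K_i$ gives a function $h_i$ that equals $1$ on $K_i$, vanishes outside the $1/(2a_i)$-neighbourhood of $K_i$, and satisfies $|dh_i|_\mu\le3a_i$. The supports of the $dh_i$ are disjoint by (a), and $r_\mu\ge1/(2a_i)$ on the support of $dh_i$ by (b). Choose $i_0$ with $K\subset K_{i_0}$ and put
\[
H=-\sum_{i=i_0}^{i_1}\frac{h_i}{6C_i^2a_i^2}.
\]
Since $|X_H|_{g_J}=|dH|_{g_J}$, on the support of $dh_i$ we have $|X_H|_\mu\le C_i^2|dH|_\mu\le1/(2a_i)$. By (c), the value of $-H$ on $K$ tends to infinity with $i_1$.
\end{pf}

\begin{st}{Lemma 5.2}
There is a constant $b$, depending only on the dimension, with the following property. For every compact set $W$ there is $C_W$ such that the loops in $W$ of scaled length at most $\ell$ represent at most $C_We^{b\ell}$ free homotopy classes of the ambient manifold.
\end{st}

\begin{pf}
Write $r=r_\mu$. Choose a maximal subset $\mathcal P\subset W$ such that the balls $B(p,r(p)/200)$, $p\in\mathcal P$, are disjoint. It is finite. Since $r$ is $1$-Lipschitz, every $x\in W$ lies within $r(x)/99$ of a point of $\mathcal P$. By volume comparison, each ball $B(p,r(p)/10)$ contains at most $b'$ points of $\mathcal P$, where $b'$ depends only on the dimension.

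Cut a loop of scaled length at most $\ell$ into $k=\lfloor100\ell\rfloor+1$ arcs of scaled length at most $1/100$, with initial points $x_j$, $j\in\Z/k$. The $j$th arc stays within $r(x_j)/99$ of $x_j$. Choose $p_j\in\mathcal P$ within $r(x_j)/99$ of $x_j$. The ball $B(p_j,r(p_j)/10)$ is contractible. It contains the $j$th arc and the shortest geodesics $x_jp_j$, $x_{j+1}p_{j+1}$ and $p_jp_{j+1}$. So the loop is homotopic to the geodesic polygon with vertices $p_j$. There are at most $|\mathcal P|\,(b')^k$ such polygons.
\end{pf}

\subsection{The example}

Let $\vartheta$ be irrational and let $L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\Lambda>1$ and $\Lambda^{-1}$. Define $f(x,y)=(Lx,y+\vartheta)$ on $T^3=T^2\times S^1$, and let
\[
Q=(\R\times T^3)/\bigl((t+1,q)\sim(t,f(q))\bigr).
\]
The vector field $\partial_t$ on $Q$ has no closed orbit. Write covectors on $Q$ as $s\,dt+p\cdot dq$. Those with $s=0$ and $p\in\Z^3$ form a bundle of lattices whose local sections are closed $1$-forms. So the quotient $N$ of $\{|s|<1\}\subset T^*Q$ by these lattices is a symplectic $8$-manifold fibred over $Q$. Let $M$ be the blow-up of $N$ in a small Darboux ball.

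The function $s:N\to(-1,1)$ is proper. Its Hamiltonian flow covers the flow of $\pm\partial_t$, so it has no closed orbit. Using functions of $|s|$, we get $c(K)=\infty$ for every compact $K\subset M$. By Theorem 1.2, $M$ is confining. By Lemma 2.1 we may choose a confining structure that is standard near the exceptional divisor, and Lemma 3.1 gives a nonzero invariant.

The manifold $M$ is noncompact and has finite volume. It is therefore not geometrically bounded, since balls of a fixed small radius would have volume bounded below.

It remains to show that $N$ has no intermittently bounded structure. By Lemma 5.1, this follows from the next proposition.

\begin{st}{Proposition 5.3}
Let $\mu$ be any complete metric on $N$. Let $H$ be compactly supported, with $H=-D<0$ on $\{s=0\}$ and $|X_H|_\mu\le r_\mu$. Then $D\le2b/\log\Lambda$, where $b$ is the constant of Lemma 5.2 in dimension $8$.
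\end{st}

We use a theorem of Weber [W, Theorem A]. {\it Let $Q$ be a closed connected Riemannian manifold, and let $\beta$ be a nontrivial free homotopy class of loops, of minimal length $\ell_\beta$. Every compactly supported Hamiltonian on the open unit disc bundle of $T^*Q$ that is at most $-\ell_\beta$ on the zero section has a $1$-periodic orbit whose projection represents $\beta$.}

\medskip
\begin{pf}[Proof of Proposition 5.3]
Let $W$ be the support of $H$. Let $\widetilde H$ be the lift of $H$ to $\{|s|<1\}\subset T^*Q$. Choose translation invariant metrics $g_t$ on $T^3$, smooth in $t$, with $g_{t+1}=f^*g_t$. Let $|p|$ be the dual norm and put $F=\log(1+|p|^2)$.

The function $F$ depends only on $(t,p)$. The components $\partial_pF$ and $\partial_tF$ of its Hamiltonian vector field are bounded for $t\in[0,1]$. Hence the projection of $X_F$ to $N$ has bounded $\mu$-norm over $W$.

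Let $\chi:\R\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put $G=\chi(\epsilon F)\widetilde H$. Then
\[
X_G=\chi(\epsilon F)X_{\widetilde H}+\epsilon\chi'(\epsilon F)\widetilde H X_F .
\]
Fix $\epsilon>0$ so small that the projection of $X_G$ to $N$ has norm at most $2r_\mu$. The function $G$ equals $-D$ on the zero section and has compact support in $\{|s|<1\}$. So for large $R$ its support lies in the open unit disc bundle of the metric $dt^2+R^2g_t$. We fix such an $R$ and use this metric on $Q$.

Let $k\ge1$ and let $x\in T^2$ be fixed by $L^k$. The path $t\mapsto(t,x,0)$, $0\le t\le k$, can be closed up by a segment in the $S^1$ direction. The resulting loop has length at most $k+C$, with $C$ independent of $k$ and $x$. In the mapping torus of $L$ it projects to the closed orbit through $x$, traversed for time $k$.

The conjugacy classes of $\Z^2\rtimes_L\Z$ lying over $k\in\Z$ correspond to the $L$-orbits in
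\[
\Z^2/(L^k-1)\Z^2\cong{\rm Fix}(L^k).
\]
This set has $\Lambda^k+\Lambda^{-k}-2$ elements, and each orbit has at most $k$. So at least $(\Lambda^k-2)/k$ nontrivial free homotopy classes $\beta$ in $Q$ satisfy $\ell_\beta\le k+C$.

Apply Weber's theorem to $\frac{k+C}{D}\,G$. For each such $\beta$ we get a closed orbit of $X_G$ of period $(k+C)/D$ that projects to $\beta$. (The opposite sign convention for $X_G$ only replaces $\beta$ by $\beta^{-1}$.) This orbit is nonconstant, so its image in $N$ lies in $W$. That image has scaled length at most $2(k+C)/D$. Different classes $\beta$ give different free homotopy classes in $N$. By Lemma 5.2,
\[
(\Lambda^k-2)/k\le C_We^{2b(k+C)/D}\qquad\mbox{for all }k .
\]
Letting $k\to\infty$ gives $\log\Lambda\le2b/D$.
\end{pf}

This completes the proof of Theorem 1.3.

\section{Sharpness of the hypotheses}

The three subsections prove the three parts of Theorem 1.4.

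\subsection{Weakly confining structures with different counts}

Let $\pi:\widetilde\C^2\to\C^2$ be the blow-up at the origin. Let $\Sigma_0$ be its exceptional sphere, $J_0$ its complex structure, and $\Omega$ a K\"ahler form that dominates the pull-back of the standard form.

In a Darboux chart at a point of $\Sigma_0$, choose a small closed disc $\Delta$ that meets $\Sigma_0$ once, transversely and in its interior. A cut-off translation gives a compactly supported Hamiltonian diffeomorphism $\psi$ with $\psi(\Delta)\cap\Sigma_0=\emptyset$. Put
\[
\pi_0=\pi,\quad\pi_1=\pi\circ\psi,\quad J_1=\psi^*J_0,\quad\Sigma_1=\psi^{-1}(\Sigma_0),\quad Z=\partial\Delta .
\]
Since $dz_1\wedge dz_2$ is nondegenerate, after a small perturbation of $\Delta$ we may assume that
\[
\int_{\pi_j(Z)}z_1\,dz_2\ne0,\qquad j=0,1 .
\]
A rectifiable simple closed curve in $\C^n$ is polynomially convex if and only if some holomorphic $1$-form has nonzero integral over it [IS, Theorem 6.1]. So both curves $\pi_j(Z)$ are polynomially convex.

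Let $\sigma$ be the squared distance to $Z$ in some metric, and put $N_\delta=\{\sigma\le\delta\}$. A curve is totally real, so $\sigma$ is plurisubharmonic near $Z$ for both $J_0$ and $J_1$. Fix $\delta_0>0$ such that this holds near $N_{\delta_0}$ and $N_{\delta_0}$ misses $\Sigma_0\cup\Sigma_1$. As $\delta\downarrow0$, the polynomial hulls of the sets $\pi_j(N_\delta)$ decrease to $\pi_j(Z)$. So we can fix $\delta\in(0,\delta_0)$ such that these hulls lie in $\pi_j(N_{\delta_0})$.

Put $M=\widetilde\C^2\setminus N_\delta$. Let $\tau$ be a closed $2$-form on $\widetilde\C^2\setminus Z$, with bounded support, that is dual to $\Delta\setminus Z$. For a suitable orientation of $\Delta$ we have $\tau(\Sigma_0)=1$ and $\tau(\Sigma_1)=0$. For small $\epsilon>0$ the form $\omega=\Omega+\epsilon\tau$ tames $J_0$ and $J_1$ on $M$, and
\[
\omega(\Sigma_0)=\omega(\Sigma_1)+\epsilon . \tag{6.1}
\]

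We claim that every proper $J_j$-curve $u:S\to M$ of finite area, with $S$ connected and without boundary, has image in $\Sigma_j$. Suppose not. Then $\pi_j\circ u$ is nonconstant, so $S$ is noncompact. The map $\pi_j\circ u$ is bounded, because by monotonicity an unbounded proper curve in the complement of a ball in $\C^2$ has infinite area. Hence $u(z)$ approaches $N_\delta$ as $z\to\infty$ in $S$.

By the maximum principle, $\pi_j(u(S))$ lies in the polynomial hull of $\pi_j(N_\delta)$. Thus $u(S)\subset N_{\delta_0}$. Then $\sigma\circ u$ is subharmonic and tends to $\delta$ at infinity, so $\sigma\circ u\le\delta$. This contradicts $u(S)\subset M$, and the claim is proved.

It follows that $J_0$ and $J_1$ are weakly confining, and that $\GW^{J_j}$ vanishes except on nonnegative multiples of $[\Sigma_j]$. By Lemma 3.1 it does not vanish on $[\Sigma_j]$. Theorem 1.4(i) now follows from (6.1).\hfill$\Box$

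\subsection{A jump at one parameter value}

Let $S^1$ act on $T^*S^3\times\C$ by the lifted Hopf action on the first factor and with weight $2$ on the second. Let $V$ be the symplectic reduction at level zero. The invariant Liouville form $p\,dq+\frac12(x\,dy-y\,dx)$ descends to a Liouville form $\lambda$ on $V$.

The moment map equation determines the component of $p$ along the Hopf fibres. So $V$ is diffeomorphic to the bundle $T^*S^2\oplus\mathcal L$ over $S^2$, where $\mathcal L$ is a complex line bundle of degree $\pm2$. The Liouville flow dilates the fibres. Hence the complement of the zero section $S$ is the symplectization of a closed contact manifold. The sphere $S$ is isotropic, and $TV|_S\cong(TS\otimes\C)\oplus\mathcal L$. Orient $S$ so that $c_1(V)[S]=2$, and let $\tau$ be the pull-back to $V$ of a positive area form on $S$.

Let $J$ be compatible with $d\lambda$ and invariant under the Liouville flow outside a compact set. Its metric is conical at infinity, so it has bounded geometry. The form $\tau$ is invariant under the flow, so it is bounded in this metric. Thus for small $\epsilon>0$ the form $\omega_-=d\lambda+\epsilon\tau$ satisfies (1.1) with this $J$. There are no closed $J$-curves, because $d\lambda$ tames $J$. Hence all invariants of $(V,\omega_-)$ with $A\ne0$ vanish.

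The sphere $S$ is symplectic for $\omega_-$. Its normal bundle has Chern number $2-2=0$, so it is trivial. Let $\omega_+$ be the product form on $M=S^2\times\R^4$ whose first factor is $(S,\omega_-|_S)$. By the symplectic neighbourhood theorem and the uniqueness of tubular neighbourhoods, there are $r>0$ and a diffeomorphism $\Phi:M\to V$ with
\[
\Phi^*\omega_-=\omega_+\quad\mbox{on }S^2\times B^4(r).
\]

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
\phi_t(x,v)=\Bigl(x,\ \frac{rv}{\sqrt{1+|v|^2}}+\chi(t^2|v|^2)\,v\Bigr).
\]
For $t\ne0$ this is a diffeomorphism of $M$ isotopic to the identity, while $\phi_0$ is a diffeomorphism onto $S^2\times B^4(r)$. Define
\[
\omega_t=\phi_t^*\omega_+\ \ (t\ge0),\qquad \omega_t=\phi_t^*\Phi^*\omega_-\ \ (t\le0).
\]
Where $|tv|\le1$, both expressions equal $\phi_0^*\omega_+$. So the family is smooth. Its cohomology class is constant, and $\omega_t$ is geometrically bounded for $t\ne0$.

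Let $A=[S^2]$, let $\alpha\in H^6_c(M)$ be dual to a point, and let $h\in H^2(M)$ satisfy $h(A)=1$. For the product complex structure the moduli space is $\Mbar_{0,3}(\C P^1,1)\times\C^2$, and it is regular. By (V3) and Theorem 1.1(iv), $\GW^{\omega_t}_{A,0,3}([pt];\alpha,h,h)=1$ for $t>0$. For $t<0$ this number is $0$. This proves Theorem 1.4(ii).\hfill$\Box$

\subsection{Closing up an escaping curve}

One direction of Theorem 1.4(iii) is Lemma 2.1(i). For the other, let $u:S\to M$ be an escaping $J$-curve with image $C$. We change $J$ on a compact set so as to create an escaping curve without boundary.

Away from $u(\partial S)$, the set $C$ is an embedded $J$-holomorphic surface outside a discrete set of singular points [MS, Appendix E]. Choose a regular value $r$ of $\rho\circ u$ such that $\{\rho=r\}$ contains no singular point, and $\{\rho<r\}$ contains $u(\partial S)$ and a point of $C$.

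Then $C^+=C\cap\{\rho\ge r\}$ is the image of a simple proper curve $u^+:S^+\to M$. Its boundary is embedded onto the closed $1$-manifold $\Gamma=C\cap\{\rho=r\}$. Over $C^+$ the map $u$ factors through $u^+$ by a proper branched covering, so $u^+$ has finite area and genus. The set $C^+$ is noncompact, and each of its components meets $\Gamma$.

Since $H_1(M,\Z)=0$, there are a compact connected oriented surface $F$ and a map $f:F\to M$ that takes a collar of $\partial F$ diffeomorphically, preserving orientation, onto a collar of $\Gamma$ in $C\cap M_r$. Since $\omega$ is not exact, we can take connected sums with closed surfaces to arrange that $\int_Ff^*\omega>0$. Since $\dim M\ge6$, we may assume by general position that $f$ is an embedding that meets $C^+$ only along $\Gamma$.

Choose an area form $\sigma$ on $F$ that equals $f^*\omega$ near $\partial F$ and has the same integral. The space of linear injections $\R^2\to\R^{2n}$ and its subspace of symplectic injections are both $2$-connected. So $df$ is homotopic, through injective bundle maps and relative to a collar, to a map that pulls $\omega$ back to $\sigma$.

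These are the hypotheses of Gromov's $h$-principle for isosymplectic embeddings of codimension at least four, in its relative form ([Gr, \S3.4.2], [EM, Theorem 12.1.1]). It says that such an embedding is isotopic, relative to a collar, to one with $f^*\omega=\sigma$. We apply it to $F\setminus\partial F$ in $M\setminus C^+$.

Now choose $J'\in\cJ(M,\omega)$ that preserves the tangent planes of $f(F)$ and equals $J$ near $C^+$ and outside a compact set. Gluing $f$ to $u^+$ along $\Gamma$ gives a proper $J'$-curve without boundary, of finite area and genus, with connected noncompact image. So $J'$ is not weakly confining, and Theorem 1.4(iii) is proved.\hfill$\Box$

\begin{thebibliography}{Gro2}
\bibitem[AGV]{AGV} M. Abouzaid, Y. Groman and U. Varolgunes, Framed $E_2$ structures in Floer theory, arXiv:2210.11027.
\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, {\it Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.
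\bibitem[F]{F} J. W. Fish, Target-local Gromov compactness, {\it Geom. Topol.} 15 (2011), 765--826.
\bibitem[FH1]{FH1} J. W. Fish and H. Hofer, Exhaustive Gromov compactness for pseudoholomorphic curves, {\it Ast\'erisque} 415 (2020); arXiv:1811.09321.
\bibitem[FH2]{FH2} J. W. Fish and H. Hofer, Almost existence from the feral perspective and some questions, {\it Ergodic Theory Dynam. Systems} 42 (2022); arXiv:2006.16351.
\bibitem[FO]{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov-Witten invariant, {\it Topology} 38 (1999), 933--1048.
\bibitem[GG]{GG} V. L. Ginzburg and B. Z. G\"urel, Relative Hofer-Zehnder capacity and periodic orbits in twisted cotangent bundles, {\it Duke Math. J.} 123 (2004), 1--47.
\bibitem[Gro1]{Gro1} Y. Groman, Floer theory and reduced cohomology on open manifolds, {\it Geom. Topol.} 27 (2023), 1273--1390; arXiv:1510.04265.
\bibitem[Gro2]{Gro2} Y. Groman, Symplectic excision and distance rigidity, {\it SIGMA} (2026), Paper 066; arXiv:2602.08969.
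\bibitem[GV]{GV} Y. Groman and U. Varolgunes, Locality of relative symplectic cohomology for complete embeddings, {\it Compos. Math.} 159 (2023); arXiv:2110.08891.
\bibitem[Gr]{Gr} M. Gromov, {\it Partial differential relations}, Springer, 1986.
\bibitem[HV]{HV} H. Hofer and C. Viterbo, The Weinstein conjecture in the presence of holomorphic spheres, {\it Comm. Pure Appl. Math.} 45 (1992), 583--622.
\bibitem[IS]{IS} A. J. Izzo and E. L. Stout, The convergence of hulls of curves, {\it Math. Z.} 301 (2022); arXiv:2103.09875.
\bibitem[LT]{LT} G. Liu and G. Tian, Weinstein conjecture and GW-invariants, {\it Commun. Contemp. Math.} 2 (2000), 405--459.
\bibitem[Lu1]{Lu1} G. Lu, Virtual moduli cycles and Gromov-Witten invariants of noncompact symplectic manifolds, {\it Comm. Math. Phys.} 261 (2006), 43--131; arXiv:math/0306255.
\bibitem[Lu2]{Lu2} G. Lu, Gromov-Witten invariants and pseudo symplectic capacities, {\it Israel J. Math.} 156 (2006), 1--63.
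\bibitem[MS]{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem[P]{P} J. Pardon, An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves, {\it Geom. Topol.} 20 (2016), 779--1034.
\bibitem[Si]{Si} J.-C. Sikorav, Some properties of holomorphic curves in almost complex manifolds, in {\it Holomorphic curves in symplectic geometry}, Progr. Math. 117, Birkh\"auser, 1994, 165--189.
\bibitem[W]{W} J. Weber, Noncontractible periodic orbits in cotangent bundles and Floer homology, {\it Duke Math. J.} 133 (2006), 527--568.
\bibitem[Z]{Z} E. Zehnder, Remarks on periodic solutions on hypersurfaces, in {\it Periodic solutions of Hamiltonian systems and related topics}, Reidel, 1987, 267--279.
\end{thebibliography}

\end{document}
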